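\documentclass[aip,apl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}

\begin{document}

\title{Optimal interaction-immune vector magnetic field sensing by multi-frequency double-quantum control of nitrogen-vacancy centers in diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driving all four orientations of nitrogen-vacancy (NV) centers at once can improve the sensitivity to each component of an AC magnetic field by a factor of 4. This figure assumes independent centers. We show that dipolar couplings reduce it to at most 2.15 in the dense limit, and we construct a multi-frequency sequence that removes their effect. The sequence acts on the levels $\ket{\pm1}$. Its average Hamiltonian conserves the total fluorescence signal for arbitrary couplings within and between orientations, even with pulses of finite width. With short pulses, the response to each Cartesian component is $2\sqrt6\simeq4.90$ times that of an ideal single-frequency echo and about 8.5 times that of standard interaction-decoupled sensing on one orientation. Longer versions approach a factor $4\pi/\sqrt6\simeq5.13$, and we prove that no interaction-immune control of the three spin levels exceeds it. In dense samples, the sensitivity gain over multi-frequency echoes grows as the square root of the product of density and residual coherence time. All results are analytical.
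\end{abstract}

\maketitle

Imaging currents in circuits, magnetic order in materials, or nuclear spins in small samples calls for a magnetometer that is both small and sensitive. When the sensor is an ensemble of spins, these requirements lead to high spin densities.

Nitrogen-vacancy (NV) centers in diamond are well suited to this task.\cite{Taylor} Each has a spin triplet $\ket0,\ket{\pm1}$ that is polarized and read out optically and rotated by microwaves. An echo sequence converts an AC field into a phase between $\ket0$ and $\ket{1}$. A double-quantum (DQ) echo uses $\ket{+1}$ and $\ket{-1}$ instead and accumulates twice the phase.\cite{Mamin,Barry}

The centers fall into four classes, whose unit axes $\bm d_1,\dots,\bm d_4$ point along $[111]$, $[\bar11\bar1]$, $[1\bar1\bar1]$, and $[\bar1\bar11]$. Together they determine the field vector. Kitazawa \emph{et al.}\cite{Kitazawa} proposed to run echoes on all classes at once and to invert the last pulse for two of them, so that the four fluorescence signals add for one Cartesian component. The predicted gain over single-frequency control is 4. Yahata \emph{et al.}\cite{Yahata} realized the scheme and reported a gain of about 2. Related continuous-wave methods have also been demonstrated.\cite{Schloss,Zhang}

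However, an echo does not refocus the coupling between two spins that are both flipped.\cite{Klauder} Multi-frequency control flips every center. It therefore exposes each one to three classes of neighbors that are harmless under single-frequency control.

Several methods protect sensing against dipolar couplings. Multipulse sequences such as DROID-60 make the coupling within one class isotropic, at the price of a factor $1/\sqrt3$ in signal,\cite{Choi,Zhou20} and refined versions extend the coherence at a similar signal strength.\cite{Zhou23} Decoupling sequences that use all three levels are also known.\cite{OKeeffe,Zhou24,Verdu} Recently, Gao \emph{et al.}\cite{Gao25} avoided the factor $1/\sqrt3$ by dressing two classes with a transverse bias field of 36\,mT. That sensor responds along the bias field only. We know of no earlier scheme that keeps all four classes active, protects them from one another, and measures every field component.

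In this paper, we give such a scheme and find the exact limit of its kind. It rests on three observations. In the DQ subspace, couplings within and between classes have the same Ising form, so one sequence makes all of them isotropic. The signs of Kitazawa \emph{et al.} can be imposed by exchanging microwave tones throughout the sequence, which keeps the measured quantity conserved. The signal is largest when the spin operator moves around a magic-angle cone in step with the field. The use of an isotropic coupling to protect a polarized state is taken from Refs.~\onlinecite{Choi,Zhou20}, the cone from Lee and Goldburg,\cite{Lee} and balanced two-tone pulses from Refs.~\onlinecite{Mamin,Zhou24}.

Our model is as follows. There are $N$ centers, equally divided among the classes, and a bias field resolves the eight transitions $\ket0\leftrightarrow\ket{\pm1}$. The target field is $\bm B\cos\omega t$. Let $S$ be the spin component along the axis of a center, and let $\Pi=\ket0\bra0$. In the rotating frame, with $\hbar=1$, the secular Hamiltonian without the drive is
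\begin{align}
H={}&\sum_i\left[(h_i+\gamma\,\bm d_i\!\cdot\!\bm B\cos\omega t)S_i+D_i\Pi_i\right]\nonumber\\
&+\sum_{i<j}J_{ij}\left(S_iS_j-\tfrac12c_{ij}F_{ij}\right).\label{H}
\end{align}
Here $\bm d_i$ is the axis of center $i$, and $h_i$ and $D_i$ are static magnetic and strain shifts. For a separation $r\hat{\bm r}$,
\[
J_{ij}=J_0\left[\bm d_i\!\cdot\!\bm d_j-3(\bm d_i\!\cdot\!\hat{\bm r})(\bm d_j\!\cdot\!\hat{\bm r})\right]/r^3,
\]
with $J_0=2\pi\times52$\,MHz\,nm$^3$. The coefficient $c_{ij}$ is 1 within a class and 0 otherwise. The flip-flop operator is
\begin{align}
F&=\sum_{a=\pm1}\left(\ket{0,a}\bra{a,0}+\text{h.c.}\right)\nonumber\\
&=\mathrm{SWAP}\,(\Pi\otimes1+1\otimes\Pi-2\Pi\otimes\Pi).\label{F}
\end{align}

All centers start in $\ket0$ and are detected with equal weight. One shot, with sensing time $\tau$ and overhead $t_{\rm o}$, measures the population $P$ of $\ket0$ averaged over the ensemble. At low optical contrast, the uncertainty $\delta P$ is set by photon shot noise and does not depend on the sequence. The sensitivity to the component $B_\mu$ is
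\begin{equation}
\eta=\frac{\delta P\sqrt{\tau+t_{\rm o}}}{|\partial P/\partial B_\mu|}.\label{eta}
\end{equation}
We write the slope of one center with respect to $\bm d_i\cdot\bm B$ as $\kappa\gamma\tau/\pi$. An ideal ordinary echo has $\kappa=1$, and an ideal DQ echo has $\kappa=2$. If $s_k$ is the sign of the $\mu$ component of $\bm d_k$, then
\begin{equation}
\sum_{k=1}^4s_k\bm d_k=\frac4{\sqrt3}\,\bm e_\mu .\label{signs}
\end{equation}
One class contributes $1/\sqrt3$ to this sum, which explains the factor 4 of Ref.~\onlinecite{Kitazawa}.

The details of the sequence are as follows. Fix an even number $M\ge6$ of steps per signal period, and define
\begin{equation}
\bm f_m=\frac1{\sqrt3}\left(\sqrt2\cos\frac{2\pi m}M,\ \sqrt2\sin\frac{2\pi m}M,\ (-1)^m\right).\label{frames}
\end{equation}
Let $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be Pauli operators on the DQ subspace, equal to zero on $\ket0$, with axes chosen so that $S=\bm f_0\cdot\bm\sigma$. Let $U(t)$ be the propagator of the drive on one center, and write $\tilde A=U^\dagger AU$. At $t_m=2\pi m/(M\omega)$ we want a propagator $U_m$ that commutes with $\Pi$ and gives $\tilde S=\bm f_m\cdot\bm\sigma$.

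Each step is made by a pair of consecutive $\pi$ pulses,\cite{Herterich} centered between $t_m$ and $t_{m+1}$. Let $\bm v_m$ be the unit vector along $\pm\bm f_m\times\bm f_{m+1}$, with the upper sign in the first half of each period and the lower sign in the second. Let $\ket b$ and $\ket{b'}$ be DQ states with Bloch vectors $\bm v_m$ and $-\bm v_m$, and set
\[
W(\theta,\chi)=\exp\left[-i\theta\left(e^{i\chi}\ket0\bra b+\text{h.c.}\right)\right].
\]
The step is $U_{m+1}=U_mV$ with $V=W(\frac\pi2,\chi')W(\frac\pi2,\chi)$. The operator $V$ multiplies $\ket b$ by $-e^{i(\chi-\chi')}$, multiplies $\ket0$ by the conjugate phase, and fixes $\ket{b'}$. It thus rotates the Bloch sphere about $\bm v_m$, and we choose $\chi'-\chi$ so that $V^\dagger(\bm f_m\cdot\bm\sigma)V=\bm f_{m+1}\cdot\bm\sigma$. The physical pulses couple $\ket0$ to $U_m\ket b$. Since $\bm v_m\perp\bm f_m$, they consist of two tones of equal Rabi frequency.

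We use $\chi=0$, $2\pi/3$, and $4\pi/3$ in three successive signal periods. In the next three periods we play the drive backward with its sign reversed. The cycle then has length $t_c=12\pi/\omega$ and obeys $U(t_c-t)=U(t)$, so that $U(t_c)=1$. We take $\tau$ to be a multiple of $t_c$. An initial $\pi$ pulse takes $\ket0$ to the state with $\sigma_3=1$, and a final one takes the state with $\sigma_2=-1$ to $\ket0$. Thus $2P-1$ is the ensemble mean of $-\Pi-\sigma_2$ before the final pulse.

To select $B_\mu$, we exchange the roles of $\ket{+1}$ and $\ket{-1}$ in every pulse for the classes with $s_k=-1$. After these levels are relabeled, all centers have the same preparation, control, and readout. The only changes in Eq.~\eqref{H} are $\bm d_i\to s_i\bm d_i$, $h_i\to s_ih_i$, and $J_{ij}\to s_is_jJ_{ij}$.

First, we calculate what the couplings do to multi-frequency echoes with instantaneous pulses. For the DQ echo, $F$ vanishes on the occupied states and the coupling is exactly of Ising form. For the ordinary echo, we make the usual assumption that inhomogeneous shifts suppress flip-flops.\cite{Klauder} Let $\ell=1$ for the ordinary echo and $\ell=2$ for the DQ echo. Each driven neighbor shifts the precession frequency of center $i$ by $\pm\ell^2J_{ij}/2$ with equal probabilities, and the pulses do not refocus this shift. The slope is therefore multiplied by $\prod_j\cos(\ell^2J_{ij}\tau/2)$.

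For independent random positions with total density $n$, we use $\int_0^\infty[1-\cos(A/r^3)]r^2dr=\pi|A|/6$. The product then averages to $e^{-\ell^2\Gamma\tau}$, where
\begin{equation}
\Gamma=\frac{\pi^2}{12}\,nJ_0(\alpha_0+3\alpha_1).\label{Gamma}
\end{equation}
Here $\alpha_0=4/(3\sqrt3)$ and $\alpha_1$ are the angular averages of $|J_{ij}|r^3/J_0$ within and between classes. To bound $\alpha_1$, write $\hat{\bm r}=(x,y,z)$ with the first two axes along $\bm d_i\pm\bm d_j$. Then
\[
J_{ij}r^3/J_0=\tfrac32(y^2-x^2)-\tfrac13+\tfrac12(x^2+y^2).
\]
Exchanging $x$ and $y$ reverses the first term and preserves the rest. The triangle inequality gives $\alpha_1\ge\frac32\langle|x^2-y^2|\rangle=2/\pi$, and hence $\Gamma\ge2.2\,nJ_0$.

Single-frequency control has only the term $\alpha_0$. When the couplings dominate the decay and $t_{\rm o}$ is negligible, the optimized $\eta$ is proportional to the square root of the decay rate. The gain of multi-frequency control is then
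\begin{equation}
4\,(1+3\alpha_1/\alpha_0)^{-1/2}<2.15 .
\end{equation}
Moreover, $\delta P\propto n^{-1/2}$ at fixed volume, so adding centers no longer helps. This effect does not explain the gain measured in Ref.~\onlinecite{Yahata}, whose dilute sample has $1/\Gamma\approx0.6$\,ms.

Second, we show that our sequence has no such decay at the level of the average Hamiltonian.\cite{Haeberlen} We treat $M=6$ with rectangular pulses of any width that fits in a step, and all even $M\ge6$ with instantaneous pulses. An overbar denotes the cycle average in the frame of the drive. We claim that
\begin{equation}
\bar H=\bar H_0+\frac{\kappa\gamma}\pi\sum_i(s_i\bm d_i\cdot\bm B)\,\sigma_1^{(i)},\label{Hbar}
\end{equation}
where $\bar H_0$ is independent of $\bm B$ and, for all values of $J_{ij}$, $h_i$, and $D_i$,
\begin{equation}
\Big[\bar H_0,\sum_ia^{(i)}\Big]=0\quad\text{whenever }[a,\Pi]=0.\label{sym}
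\end{equation}

By the mirror symmetry, it suffices to average over the first half of the cycle. During the first pulse of a step, $U=U_mW(\theta,\chi)$ with $0\le\theta\le\pi/2$. During the second, $U=U_{m+1}W(\theta,\chi'')$ with $-\pi/2\le\theta\le0$, where $\chi''-\chi$ is the same in all three periods. Free evolution corresponds to $\theta=0$. Writing $\chi$ for either phase, and choosing the phase of $\ket{b'}$ suitably, we have, with $l=m$ or $m+1$,
\begin{align}
\tilde S={}&\cos\theta\,\bm f_l\cdot\bm\sigma+\sin\theta\left(ie^{i\chi}\ket0\bra{b'}+\text{h.c.}\right),\label{St}\\
\tilde\Pi={}&\cos^2\!\theta\,\Pi+\tfrac12\sin^2\!\theta\,(1-\Pi+\bm v_m\cdot\bm\sigma)\nonumber\\
&-\sin\theta\cos\theta\left(ie^{i\chi}\ket0\bra b+\text{h.c.}\right).
\end{align}
Both operators have the form
\[
A=A_0+u\,\bm w\cdot\bm\sigma+u'\left(e^{i\chi}\ket0\bra e+\text{h.c.}\right).
\]
Here $A_0$ is a combination of $1$ and $\Pi$, the state $\ket e$ lies in the DQ subspace, and $A_0$, $u$, and $u'$ depend only on $\theta$.

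For $M=6$, the vectors $\bm f_0,\bm f_1,\bm f_2$ are orthonormal and $\bm f_{m+3}=-\bm f_m$. The same is true of the $\bm v_m$. Hence $\bm w$ and the Bloch vector of $\ket e$ each visit the six vertices of an octahedron in one period. Fix the time elapsed within a step, and average over the 18 steps. The three phases remove every term containing $e^{\pm i\chi}$ or $e^{\pm2i\chi}$. The six vertices give $\bm w\to0$, $w_aw_b\to\delta_{ab}/3$, and $\ket e\bra e\to(1-\Pi)/2$. Thus $A\to A_0$ and
\begin{equation}
A\otimes A\to A_0\otimes A_0+\frac{u^2}3\sum_{a=1}^3\sigma_a\otimes\sigma_a+\frac{u'^2}2F .\label{avg}
\end{equation}
For instantaneous pulses and general $M$, only $\theta=0$ contributes. Equation~\eqref{avg} still holds, because the vectors \eqref{frames} have mean zero and second moments $\delta_{ab}/3$.

Each operator on the right of Eq.~\eqref{avg} is invariant when both centers undergo the same unitary commuting with $\Pi$. So is SWAP, which the common drive leaves unchanged. By Eq.~\eqref{F}, this accounts for every field-independent term in Eq.~\eqref{H} and proves Eq.~\eqref{sym}.

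In the field term, the phase cycle again removes the second part of Eq.~\eqref{St}. For $t=t_m+t'$ with $|t'|\le\pi/(M\omega)$, the average of $\bm f_m\cos\omega t$ over $m$ is $(\cos\omega t',-\sin\omega t',0)/\sqrt6$. The weight $\cos\theta$ is even in $t'$, so only the first component survives. This proves Eq.~\eqref{Hbar}, with
\[
\kappa=\frac M{\sqrt6}\int_0^{\pi/M}\cos\theta\,\cos(\omega t')\,d(\omega t').
\]
For instantaneous pulses,
\begin{equation}
\kappa=\frac{M\sin(\pi/M)}{\sqrt6},\label{kappa}
\end{equation}
which equals $\sqrt{3/2}$ at $M=6$ and tends to $\pi/\sqrt6$. If $M=6$ and the pulses occupy a fraction $\beta$ of the time, the integral gives
\begin{equation}
\kappa=\frac{\sqrt6}{9-\beta^2}\left[9\sin\frac{(1-\beta)\pi}6+\frac{3\sqrt3}2\beta\right].
\end{equation}
This exceeds 1 for $\beta\le1/2$ and is 0.80 for uninterrupted driving.

Now let $\phi_i=2\kappa\gamma\tau\,s_i\bm d_i\cdot\bm B/\pi$. By Eqs.~\eqref{Hbar} and \eqref{sym}, $\sum_i\Pi_i$ is conserved and
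\[
\frac d{dt}\sum_i\braket{\sigma_2^{(i)}}=-\frac1\tau\sum_i\phi_i\braket{\sigma_3^{(i)}} .
\]
At $\bm B=0$, the initial state is stationary, since it is the only state in which the conserved quantity $\sum_i\sigma_3^{(i)}$ equals $N$. To first order in $\bm B$, we may therefore put $\braket{\sigma_3^{(i)}}=1$. Equation~\eqref{signs} then yields
\begin{equation}
\left.\frac{\partial P}{\partial\bm B}\right|_{\bm B=0}=\frac{\kappa\gamma\tau}{\sqrt3\,\pi}\,\bm e_\mu .\label{main}
\end{equation}
This is $4\kappa$ times the slope of an ideal single-frequency echo. It holds for every arrangement of the centers and every $\tau$, with no response to the other two components. The exchange of tones is essential. Inverting only the last pulse would measure $\sum_is_i\sigma_2^{(i)}$, which the couplings between classes do not conserve.

The mirror symmetry has two further benefits. It cancels the first Magnus correction to $\bar H$.\cite{Mansfield} It also removes static errors in the tone amplitudes from $\bar H$, because these errors change sign with the drive.

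Third, we bound the error caused by a finite cycle time. Choose any set $\mathcal G$ of $N'$ centers. It may be the whole ensemble, or it may omit rare close pairs, which affect $P$ by at most their fraction of the ensemble. Define
\begin{align*}
\Lambda&=\max_{i\in\mathcal G}\Big(|h_i|+|D_i|+\gamma|\bm B|+\sum_j|J_{ij}|\Big),\\
\epsilon&=\Lambda t_c(1+4\Lambda\tau)+\frac{2\tau}{N'}\sum_{i\in\mathcal G,\,j\notin\mathcal G}|J_{ij}| .
\end{align*}
Let $P_{\mathcal G}$ and $\phi_{\mathcal G}$ be the means over $\mathcal G$ of the final population and of $\phi_i$, and let $\phi=\max_i|\phi_i|$. We claim that the exact evolution obeys
\begin{equation}
|2P_{\mathcal G}-1-\phi_{\mathcal G}|\le(1+2\phi)\,\epsilon+\phi^3/3 .\label{error}
\end{equation}
Thus the required pulse rate is set by the energy per center, and not by the total energy.

To prove this, let $H_{\mathcal G}$ contain the terms of $H$ supported in $\mathcal G$, and put $X(t)=\int_0^t(\tilde H_{\mathcal G}-\bar H_{\mathcal G})\,dt'$. A periodic term of norm at most $E$ contributes at most $2t(1-t/t_c)E\le Et_c/2$ to $X$, with $t$ taken modulo $t_c$. Let $Y=\sum_{i\in\mathcal G}a^{(i)}/N'$, with $\|a\|\le1$ and $[a,\Pi]=0$. In the frame of the drive,
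\begin{align*}
\frac d{dt}\big\langle Y-i[X,Y]\big\rangle={}&i\big\langle[\bar H_{\mathcal G},Y]\big\rangle+i\big\langle[\tilde H-\tilde H_{\mathcal G},Y]\big\rangle\\
&+\big\langle[\tilde H,[X,Y]]\big\rangle .
\end{align*}
Each pair term of $H$ has norm $|J_{ij}|$. Hence $[X,Y]$ is a sum of operators on at most two centers of $\mathcal G$, with total norm at most $\Lambda t_c$, and the double commutator has norm at most $4\Lambda^2t_c$. The second term on the right involves only couplings that leave $\mathcal G$. It follows that the change in $\braket Y$ up to any time $t\le\tau$ differs by at most $\epsilon$ from the integral of $i\braket{[\bar H_{\mathcal G},Y]}$. By Eq.~\eqref{sym}, only the field term contributes to this commutator.

Take $a=\sigma_3$, and let $\delta=1-\braket Y$. Since $\braket{\sigma_2}^2\le2(1-\braket{\sigma_3})$ for each center, we obtain $\delta(t)\le\epsilon+(\phi/\tau)\int_0^t\sqrt{2\delta}\,dt'$. Integration gives $\sqrt\delta\le\sqrt\epsilon+\phi t/(\sqrt2\,\tau)$, so $\delta\le2\epsilon+\phi^2t^2/\tau^2$. Taking $a=-\Pi-\sigma_2$ now bounds the left side of Eq.~\eqref{error} by $\epsilon+(\phi/\tau)\int_0^\tau\delta\,dt$, which proves the claim. For a fixed sample, the second derivatives of $P$ in $\bm B$ are bounded independently of $\omega$. The exact slope therefore converges to Eq.~\eqref{main} as $\omega\to\infty$.

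Finally, we prove that the limit $\kappa=\pi/\sqrt6$ is optimal. Allow each class its own pure initial state, its own cyclic control $U(t)\in\mathrm U(3)$, and its own readout. We call a protocol \emph{interaction-immune} if its averaged dynamics satisfies two conditions: (i) the slope of $P$ equals its value without couplings; (ii) for an isolated pair from one class, with $h_i=D_i=0$, the state is independent of the coupling through first order in $\bm B$, for all $\tau$. Our sequences satisfy both by Eq.~\eqref{sym}. So do the one-class sequences that cancel the coupling or make it isotropic.

Consider one class, with initial state $\ket\psi$. Let $G$ be the cycle average of $\tilde S\cos\omega t$, and write $(G-\braket G)\ket\psi=\Delta G\ket{\psi'}$, where $\Delta G$ is the standard deviation of $G$. We may assume $\Delta G>0$. A population readout is an operator $0\le O\le1$, so the slope of one center is at most $\gamma\tau|\braket{[G,O]}|\le\gamma\tau\,\Delta G$. Thus $|\kappa|\le\pi\,\Delta G$.

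Let $K=S\otimes S-F/2$. At zero field, condition (ii) makes $\ket{\psi\psi}$ an eigenvector of $\bar K$, with some eigenvalue $\lambda$. The first-order change orthogonal to this state is proportional to
\[
\int_0^\tau e^{-iJ(\bar K-\lambda)t}\ket\Psi dt,\qquad\ket\Psi=\frac{\ket{\psi\psi'}+\ket{\psi'\psi}}{\sqrt2}.
\]
It is independent of $J$ only if $\bar K\ket\Psi=\lambda\ket\Psi$. In particular,
\begin{equation}
\bra{\psi'\psi'}\bar K\ket{\psi\psi}=0,\quad\bra\Psi\bar K\ket\Psi=\bra{\psi\psi}\bar K\ket{\psi\psi}.\label{cond}
\end{equation}
On symmetric states, Eq.~\eqref{F} gives $K=S\otimes S+Q\otimes Q-\frac14$, where $Q=\frac12-\Pi$. For $A=\tilde S$ or $\tilde Q$, write the block of $A$ in the basis $\ket\psi,\ket{\psi'}$ as
\[
\begin{pmatrix}a_0+a_3&a_1-ia_2\\a_1+ia_2&a_0-a_3\end{pmatrix},\qquad\bm a=(a_1,a_2,a_3).
\]
The operator $A\otimes A$ contributes $(a_1+ia_2)^2$, $a_0^2-a_3^2+a_1^2+a_2^2$, and $(a_0+a_3)^2$ to the three matrix elements in Eq.~\eqref{cond}. Let $\mathcal E$ denote the cycle average, summed over the two choices of $A$. Then Eq.~\eqref{cond} implies $\mathcal E[a_1^2]=\mathcal E[a_2^2]=\mathcal E[a_3^2+a_0a_3]$. Adding these three equal quantities gives
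\begin{equation}
3\,\mathcal E[a_1^2]\le\mathcal E\big[\,|\bm a|(|\bm a|+|a_0|)\,\big].\label{three}
\end{equation}

We bound the right side at each instant. Let $\ket\zeta$ be the unit vector orthogonal to $U\ket\psi$ and $U\ket{\psi'}$, and let $q=1-|\langle0|\zeta\rangle|^2$. The block of $\tilde S$ has trace $-\bra\zeta S\ket\zeta$, so $|a_0|\le q/2$. Its determinant is the expectation in $\ket\zeta$ of the adjugate of $S$, which is $-\Pi$. Hence $|\bm a|^2=a_0^2+1-q\le(1-q/2)^2$, and $\tilde S$ contributes at most $1-q/2$. The block of $\tilde Q$ has eigenvalues $\frac12$ and $\frac12-q$, and it contributes $q/4$. The sum is at most $1-q/4\le1$.

The cycle average of $a_1^2$ for $\tilde S$ is therefore at most $1/3$. Since $\Delta G=\bra{\psi'}G\ket\psi$ is the average of $a_1\cos\omega t$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\kappa|\le\pi\sqrt{\tfrac13\cdot\tfrac12}=\frac\pi{\sqrt6}.\label{bound}
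\end{equation}
Define the normalized ensemble slope $R=(4\pi/\gamma\tau)|\partial P/\partial\bm B|$. By condition (i),
\begin{equation}
R^2=\Big|\sum_k\kappa_k\bm d_k\Big|^2\le\frac43\sum_k\kappa_k^2\le\frac{8\pi^2}9 .\label{R}
\end{equation}
Equations~\eqref{kappa} and \eqref{main} approach this limit along each cube axis, and $M=6$ already reaches $3/\pi\simeq95\%$ of it.

The same conclusion holds for the full vector. With Gaussian shot noise, $L$ shots have a Fisher information matrix $I$ of trace at most $L\max|\partial P/\partial\bm B|^2/\delta P^2$. The summed variance of unbiased estimates is at least $\operatorname{tr}I^{-1}\ge9/\operatorname{tr}I$. Dividing the shots equally among our $x$, $y$, and $z$ sequences makes $I$ proportional to the identity and attains this value as $M\to\infty$.

\begin{table}[t]
\caption{Ideal slope $R$ along the most sensitive direction of each protocol, for equal $N$ and $\tau$ and short pulses. Echo entries omit the dipolar decay.\label{tab}}
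\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol&Classes&Immune&$R$\\
\hline
Single-frequency echo&1&no&1\\
Multi-frequency echo\cite{Kitazawa,Yahata}&4&no&2.31\\
Multi-frequency DQ echo&4&no&4.62\\
DROID-60\cite{Zhou20}&1&yes&0.58\\
Any one-class decoupling, Eq.~\eqref{bound}&1&yes&$<1.29$\\
Dressed states, one direction\cite{Gao25}&2&yes&$2\times1.15$\\
This work, $M=6$&4&yes&2.83\\
This work, $M\to\infty$&4&yes&2.96
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these results with earlier ones. For a Cartesian component, the $M=6$ sequence has $6\sqrt2\simeq8.5$ times the slope of DROID-60 on one class. Along any of the three cube axes, it also exceeds the slope that the dressed-state method has along its single sensitive direction.

To compare with echoes, suppose that all remaining imperfections multiply our slope by $e^{-\tau/T}$, with $\Gamma T\ge1$ and $T\gg t_c$. Grant the echoes no decay other than Eq.~\eqref{Gamma}. Given an echo of length $\tau$, run our sequence for a time $\ell^2\Gamma T\tau$. The two decay factors are then equal. Our slope is larger by a factor $\kappa\ell\,\Gamma T$, and our shot is at most $\ell^2\Gamma T$ times longer. For $M=6$ with short pulses, Eq.~\eqref{eta} gives
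\begin{equation}
\frac{\eta_{\rm echo}}{\eta}\ge\kappa\sqrt{\Gamma T}\ge1.8\sqrt{nJ_0T}.
\end{equation}
This holds for every component, for any overhead, and for both ordinary and DQ multi-frequency echoes. For example, $n=5$\,ppm and an assumed $T=20\,\mu$s give a factor above 4.

These statements have limits. In a dilute sample, the DQ echo remains better than our sequence. We have not predicted $T$, and DQ states are more susceptible to magnetic noise. Equation~\eqref{error} guarantees a small error only for signals that are fast compared with the local shifts and couplings, while the pulses must remain selective among the eight lines. The shifts include the nitrogen hyperfine term unless the nuclei are polarized. These requirements are demanding and call for an experimental test. The bound \eqref{R} applies to the Hamiltonian \eqref{H} and to interaction-immune protocols. It does not cover strong transverse bias fields, or methods that use the interactions as a resource.\cite{Gao26}

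In conclusion, we have shown theoretically that multi-frequency vector sensing can be protected against all secular NV--NV couplings, while its ideal gain rises from 4 to 4.90 and approaches the optimal value 5.13. The scheme needs two microwave tones per class and uses ordinary fluorescence readout. It removes, in the fast-pulse limit, the dipolar restriction on the density that a vector magnetometer can use.

\begin{thebibliography}{30}
\bibitem{Taylor}J. M. Taylor \emph{et al.}, Nat. Phys. \textbf{4}, 810 (2008).
\bibitem{Mamin}H. J. Mamin, M. H. Sherwood, M. Kim, C. T. Rettner, K. Ohno, and D. D. Awschalom, Phys. Rev. Lett. \textbf{113}, 030803 (2014).
\bibitem{Barry}J. F. Barry \emph{et al.}, Phys. Rev. Appl. \textbf{22}, 044069 (2024).
\bibitem{Kitazawa}S. Kitazawa, Y. Matsuzaki, S. Saijo, K. Kakuyanagi, S. Saito, and J. Ishi-Hayase, Phys. Rev. A \textbf{96}, 042115 (2017).
\bibitem{Yahata}K. Yahata, Y. Matsuzaki, S. Saito, H. Watanabe, and J. Ishi-Hayase, arXiv:1811.03203 (2018).
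\bibitem{Schloss}J. M. Schloss, J. F. Barry, M. J. Turner, and R. L. Walsworth, Phys. Rev. Appl. \textbf{10}, 034044 (2018).
\bibitem{Zhang}C. Zhang \emph{et al.}, J. Phys. D: Appl. Phys. \textbf{51}, 155102 (2018).
\bibitem{Klauder}J. R. Klauder and P. W. Anderson, Phys. Rev. \textbf{125}, 912 (1962).
\bibitem{Choi}J. Choi, H. Zhou, H. S. Knowles, R. Landig, S. Choi, and M. D. Lukin, Phys. Rev. X \textbf{10}, 031002 (2020).
\bibitem{Zhou20}H. Zhou \emph{et al.}, Phys. Rev. X \textbf{10}, 031003 (2020).
\bibitem{Zhou23}H. Zhou, L. S. Martin, M. Tyler, O. Makarova, N. Leitao, H. Park, and M. D. Lukin, arXiv:2303.07363 (2023).
\bibitem{OKeeffe}M. F. O'Keeffe, L. Horesh, J. F. Barry, D. A. Braje, and I. L. Chuang, arXiv:1811.02124 (2018).
\bibitem{Zhou24}H. Zhou, H. Gao, N. T. Leitao, O. Makarova, I. Cong, A. M. Douglas, L. S. Martin, and M. D. Lukin, Phys. Rev. X \textbf{14}, 031017 (2024).
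\bibitem{Verdu}A. Verd\'u, A. T. Gea-Caballero, S. Oviedo-Casado, F. Jelezko, and J. Prior, arXiv:2605.26863 (2026).
\bibitem{Gao25}H. Gao \emph{et al.}, arXiv:2512.09043 (2025).
\bibitem{Lee}M. Lee and W. I. Goldburg, Phys. Rev. \textbf{140}, A1261 (1965).
\bibitem{Herterich}This is a single-loop geometric gate; see E. Herterich and E. Sj\"oqvist, Phys. Rev. A \textbf{94}, 052310 (2016).
\bibitem{Haeberlen}U. Haeberlen and J. S. Waugh, Phys. Rev. \textbf{175}, 453 (1968).
\bibitem{Mansfield}P. Mansfield, J. Phys. C \textbf{4}, 1444 (1971).
\bibitem{Gao26}H. Gao \emph{et al.}, arXiv:2609.03039 (2026).
\end{thebibliography}

\end{document}
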